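\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Two short proofs about concatenated bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $A,B,C$ are disjoint nonempty sets of vertices, each vertex of $A$ is adjacent to at least a fraction $x$ of $B$, and each vertex of $B$ to at least a fraction $y$ of $C$. Let $\phi(x,y)$ be the largest fraction of $A$ that some vertex of $C$ is guaranteed to reach in two steps through $B$. Chudnovsky, Hompe, Scott, Seymour and Spirkl proved that
\begin{itemize}
\item $\phi$ is symmetric in $x$ and $y$; and
\item for every integer $k\ge 2$, $\phi(x,x)$ jumps from at most $1/k$ to at least $\frac{2k-1}{2k(k-1)}$ as $x$ passes $1/k$.
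\end{itemize}
We give simpler proofs of both statements. The first needs no linear programming, only that a square matrix with independent columns has an inverse. The second is a greedy argument, and gives the better bound $\frac{3}{3k-2}$.
\end{abstract}

\section{Introduction}

Graphs and digraphs here are finite and simple. Let $0<x,y\le 1$, and let the vertex set of a graph $G$ be partitioned into nonempty stable sets $A,B,C$, with $A$ and $C$ not joined by any edge. Following~\cite{chsss}, we call $G$ {\em $(x,y)$-constrained via $(A,B,C)$} if
\begin{itemize}
\item each vertex of $A$ is adjacent to at least $x|B|$ vertices of $B$; and
\item each vertex of $B$ is adjacent to at least $y|C|$ vertices of $C$.
\end{itemize}
For $v\in B$, let $N_A(v)$ be its set of neighbours in $A$; and for $c\in C$, let $N^2_A(c)$ be the set of vertices of $A$ that share a neighbour with $c$. The {\em reach} of $G$ (via $(A,B,C)$) is the maximum of $|N^2_A(c)|/|A|$ over $c\in C$, and $\phi(x,y)$ is the infimum of the reach over all $(x,y)$-constrained graphs. Thus $\phi(x,y)$ is the largest $z$ for which we can always find $c\in C$ with $|N^2_A(c)|\ge z|A|$. Clearly $\phi$ is nondecreasing in each variable.

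This function was introduced by Chudnovsky, Hompe, Scott, Seymour and Spirkl~\cite{chsss} (see also~\cite{hompe}), and their two principal results are as follows.

\begin{thm}\label{symmetry}
$\phi(x,y)=\phi(y,x)$ whenever $0<x,y\le 1$.
\end{thm}

\begin{thm}\label{jump}
Let $k\ge 2$ be an integer and $0<x\le 1$. If $x\le 1/k$ then $\phi(x,x)\le 1/k$, and if $x>1/k$ then $\phi(x,x)\ge \frac{2k-1}{2k(k-1)}$.
\end{thm}

Our aim is to prove these as simply as we can, and from first principles. The only earlier proofs we know are those of~\cite{chsss}, so let us say what is taken from there and what is changed.

The proof of \ref{symmetry} in~\cite[2.1--2.3]{chsss} first shows that the problem is equivalent to one about real-weighted graphs, then takes a smallest weighted example, and reverses its degree conditions by linear programming duality and complementary slackness. We also pass to a smallest example, and we use the observation of~\cite{chsss} that the bound on the reach is a third degree condition, leading from $C$ back to $A$. The new point is that, because the three conditions form a cycle, no duality is needed. Minimality gives $|A|\ge |B|\ge |C|\ge |A|$, the three adjacency matrices are invertible, and the column sums of their inverses are the weights we want. These are rational by construction, so there is nothing to approximate. The perturbation argument behind this is a standard one. A version of it is used for another purpose in~\cite[12.1]{chsss}, and it is close to the theorem of Johnson, Kerr and Stanford~\cite{jks} that a minimally semipositive square matrix has a nonnegative inverse. Minimal submatrices are used similarly in the theory of semimonotone matrices~\cite{tw}. We shall not need these results.

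For \ref{jump}, the plan in~\cite[5.3]{chsss} is to find $k$ vertices of $B$, every two of which together have many neighbours in $A$, by repeatedly setting aside part of a neighbourhood. We keep this plan. The proof there relies on a weighted average with a carefully tuned parameter; but if we set aside pieces of two different sizes, ordinary averaging is enough, and the result is stronger:

\begin{thm}\label{better}
Let $k\ge 2$ be an integer. If $1/k\le x\le 1$ and $1/k<y\le 1$, then $\phi(x,y)\ge \frac{3}{3k-2}$.
\end{thm}

We prove \ref{symmetry} in section 2, and \ref{jump} and \ref{better} in section 3. The two sections are independent.

\section{Symmetry and some linear algebra}

In this section subscripts are read modulo three. Inequalities between vectors are entrywise, and $\one$ is a column vector of ones of the appropriate length. For a function $f$ on a set of vertices, $f(X)$ means $\sum_{v\in X}f(v)$; and $N^-(v)$ is the set of in-neighbours of a vertex $v$ of a digraph. We begin by turning out-degree conditions into in-degree conditions.

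\begin{thm}\label{reverse}
Let $t_1,t_2,t_3>0$, and let $V_1,V_2,V_3$ be disjoint nonempty sets of vertices of a digraph, such that for each $i$, every vertex of $V_i$ has at least $t_i|V_{i+1}|$ out-neighbours in $V_{i+1}$. Then there are nonempty sets $W_i\subseteq V_i$, and a positive integer $f(v)$ for each $v\in W_1\cup W_2\cup W_3$, such that
$$f(N^-(v)\cap W_i)\ge t_if(W_i)$$
for each $i$ and each $v\in W_{i+1}$.
\end{thm}
\Proof
Given nonempty sets $W_i\subseteq V_i$ for $i=1,2,3$, let $M_i$ be the $0/1$-matrix with rows indexed by $W_i$ and columns by $W_{i+1}$, whose $(u,v)$ entry is $1$ when there is an edge from $u$ to $v$. Call $(W_1,W_2,W_3)$ {\em good} if for each $i$ there is a real vector $w_i$ with
$$w_i\ge 0,\qquad M_iw_i\ge \one,\qquad \one^Tw_i\le 1/t_i.$$
The triple $(V_1,V_2,V_3)$ is good: give every entry of $w_i$ the value $1/(t_i|V_{i+1}|)$. Choose a good triple with $|W_1|+|W_2|+|W_3|$ minimum.

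\bigskip
\noindent(1) {\em For each $i$, if $d\ne 0$ and $M_id\ge 0$, then $\one^Td>0$.}

\bigskip
\noindent Suppose that $\one^Td\le 0$. Then $d$ has a negative entry, so for some $s\ge 0$ the vector $w'=w_i+sd$ is nonnegative and vanishes at some $v\in W_{i+1}$. We still have $M_iw'\ge \one$ and $\one^Tw'\le 1/t_i$; in particular $w'\ne 0$, so $W_{i+1}\ne\{v\}$. Removing $v$ from $W_{i+1}$ deletes a column of $M_i$ that $w'$ does not use, and a row of $M_{i+1}$, which only discards a constraint. Hence it leaves a smaller good triple, a contradiction. This proves (1).

\bigskip
\noindent(2) {\em Each $M_i$ is square and invertible.}

\bigskip
\noindent If $M_id=0$ with $d\ne 0$, then (1) cannot hold for both $d$ and $-d$. So the columns of $M_i$ are linearly independent, and therefore $|W_i|\ge |W_{i+1}|$. Since this is true for all three values of $i$, the three sets have the same size. This proves (2).

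\bigskip
Let $f_i^T=\one^TM_i^{-1}$. This is a rational vector indexed by $W_i$, and it is positive, since (1) applies to each column of $M_i^{-1}$. Let $f$ be the function that agrees with $f_i$ on $W_i$ for each $i$. The equation $f_i^TM_i=\one^T$ says that $f(N^-(v)\cap W_i)=1$ for all $v\in W_{i+1}$, while
$$f(W_i)=f_i^T\one\le f_i^TM_iw_i=\one^Tw_i\le 1/t_i.$$
Thus $f$ satisfies the required inequalities, and continues to do so when we multiply it by a common denominator. This proves \ref{reverse}.~\bbox

\noindent{\bf Proof of \ref{symmetry}.}\ \
Let $G$ be $(x,y)$-constrained via $(A,B,C)$, with reach $z$. It is enough to show that $\phi(y,x)\le z$, for then $\phi(y,x)\le \phi(x,y)$, and we can exchange $x$ and $y$. We may assume that $z<1$.

Direct the edges of $G$ from $A$ to $B$ and from $B$ to $C$, and add an edge from $c\in C$ to $a\in A$ whenever $a,c$ have no common neighbour in $G$. Then \ref{reverse} applies with $(V_1,V_2,V_3)=(A,B,C)$ and $(t_1,t_2,t_3)=(x,y,1-z)$; let $W_1,W_2,W_3$ and $f$ be as it provides. Make a graph $G'$ with $f(v)$ copies of each $v\in W_1\cup W_2\cup W_3$, two copies being adjacent when their originals are adjacent in $G$. Let $A',B',C'$ be the sets of copies of vertices in $W_1,W_2,W_3$ respectively. The inequalities of \ref{reverse}, for $i=2,1,3$ in turn, tell us that in $G'$:
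\begin{itemize}
\item each vertex of $C'$ has at least $y|B'|$ neighbours in $B'$;
\item each vertex of $B'$ has at least $x|A'|$ neighbours in $A'$; and
\item for each $a\in A'$, at least $(1-z)|C'|$ vertices of $C'$ share no neighbour with $a$.
\end{itemize}
So $G'$ is $(y,x)$-constrained via $(C',B',A')$, with reach at most $z$. This proves \ref{symmetry}.~\bbox

\section{The jump at $1/k$}

We will deduce \ref{jump} and \ref{better} from the following.

\begin{thm}\label{greedy}
Let $k\ge 2$ be an integer, and let $0<x\le 1/(k-1)$ and $1/k<y\le 1$. Then
$$\phi(x,y)\ge \frac{x(2-(2k-3)x)}{1-(k-1)(k-2)x^2}.$$
\end{thm}
\Proof
The right side is continuous in $x$ and the left side is nondecreasing, so we may assume that $x$ is rational. Let $p,q$ solve the equations
$$p=x(1-(k-2)q),\qquad q=x(1-(k-1)p);$$
that is,
$$p=\frac{x(1-(k-2)x)}{1-(k-1)(k-2)x^2},\qquad q=\frac{x(1-(k-1)x)}{1-(k-1)(k-2)x^2}.$$
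Then $p\ge q\ge 0$, and we must show that $\phi(x,y)\ge p+q$. Let $G$ be $(x,y)$-constrained via $(A,B,C)$, and let $n=|A|$. Replacing each vertex of $A$ by the same number of copies does not change the reach, so we may assume that $pn$ and $qn$ are integers. For each $X\subseteq A$, there are at least $x|B|(n-|X|)$ edges between $A\setminus X$ and $B$, and so:

\bigskip
\noindent(1) {\em For each $X\subseteq A$, some vertex of $B$ has at least $x(n-|X|)$ neighbours in $A\setminus X$.}

\bigskip
For $i=1,\ldots,k-1$ in turn, choose $v_i\in B$ and $Q_i\subseteq P_i\subseteq N_A(v_i)$, with $|P_i|=pn$ and $|Q_i|=qn$, such that $P_i$ is disjoint from $Q_1,\ldots,Q_{i-1}$. This is possible by (1), because $x(1-(k-2)q)=p$. Then choose $v_k\in B$ and $Q_k\subseteq N_A(v_k)$, with $|Q_k|=qn$, such that $Q_k$ is disjoint from $P_1,\ldots,P_{k-1}$. This is possible by (1), because $x(1-(k-1)p)=q$.

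Since $ky>1$, there exist $i<j$ such that $v_i,v_j$ have a common neighbour $c\in C$. (It does not matter if $v_i=v_j$.) Now $N^2_A(c)$ includes the disjoint sets $Q_i,P_j$ if $j<k$, and the disjoint sets $P_i,Q_k$ if $j=k$. In either case $|N^2_A(c)|\ge (p+q)n$. This proves \ref{greedy}.~\bbox

\noindent{\bf Proof of \ref{jump} and \ref{better}.}\ \
Setting $x=1/k$ in \ref{greedy} gives $\phi(1/k,y)\ge 3/(3k-2)$, and \ref{better} follows by monotonicity. This implies the second assertion of \ref{jump}, since
$$\frac{3}{3k-2}-\frac{2k-1}{2k(k-1)}=\frac{k-2}{2k(k-1)(3k-2)}\ge 0.$$
For the first, if $x\le 1/k$ then the disjoint union of $k$ two-edge paths is $(x,x)$-constrained and has reach $1/k$. This proves \ref{jump} and \ref{better}.~\bbox

Finally, the body of~\cite{chsss} contains bounds a little sharper than \ref{jump}, and we should check that these are recovered too. Let $y>1/k$. For $k=2$, the bound proved in~\cite[5.3]{chsss} is $\phi(x,y)\ge 2x-x^2$, which is the same as \ref{greedy}. For $k\ge 3$ and $x\le 1/(k-1)$, it is
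$$\phi(x,y)\ge \frac{x(2-3x)}{1+(k-3)x-(k-1)x^2}$$
(for larger $x$, that proof appeals only to the trivial bound $\phi(x,y)\ge x$). The bound of \ref{greedy} exceeds this by
$$\frac{(k-3)\,x^3\,(1-(k-1)x)}{\bigl(1-(k-1)(k-2)x^2\bigr)\bigl(1+(k-3)x-(k-1)x^2\bigr)}\ge 0,$$
so the two agree when $k=3$, and \ref{greedy} is strictly better when $k\ge 4$ and $x<1/(k-1)$. In particular, for $k\ge 3$ we recover the inequality $\phi(1/k,y)\ge \frac{2k-3}{2k^2-4k+1}$ of~\cite[5.4]{chsss}. For $k=2$ that inequality says $\phi(1/2,y)=1$, which holds because some vertex of $C$ is adjacent to more than half of $B$, and so shares a neighbour with every vertex of $A$.

\end{document}
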